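\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}
\title[The Blaschke--Santal\'o inequality for the covolume product]{A short proof of the Blaschke--Santal\'o inequality for the covolume product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a properly convex cone divided by a group $\Gamma$ of unimodular linear transformations. By a theorem of Fox, the product of the covolumes of a $\Gamma$-convex body and of its polar is least exactly when the body is bounded by a hyperbolic affine sphere. This theorem, with its equality case and for bodies with arbitrary boundary, is deduced here from the Cauchy--Schwarz inequality and the fact that the support function of a body is at most its radial function. The same observation shortens the variational construction of the affine sphere. It also shows that the affine sphere maximizes the centroaffine volume in every dimension, which answers a question of Fox.
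\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Blaschke--Santal\'o inequality singles out the elliptic affine spheres as the maximizers of a product of volumes. Fox \cite{Fox} recently found a counterpart that singles out the hyperbolic affine spheres as the minimizers of a product of covolumes. This article proves the theorem of Fox by writing both covolumes in polar coordinates based on the affine sphere and applying the Cauchy--Schwarz inequality once.

In all that follows $\V$ is a real vector space of dimension $N = n+1 \geq 2$ with a volume form $\Psi$, and $|\cdot|$ denotes Lebesgue measure on $\V$ and the dual measure on $\V^{*}$. The cone $C \subset \V$ is open and convex, and its closure contains no line. Its space of rays is $\Omega$, and its open dual cone is $C^{*}$. The group $\Gamma \subset SL^{\pm}(\V)$ \emph{divides} $C$, meaning that it preserves $C$ and that its action on $\Omega$ is free, proper, and cocompact. The quotient $\Omega/\Gamma$ is written $M$, and $\Gamma^{*}$ is the group of the maps $\zeta \mapsto \zeta\circ\gamma^{-1}$ of $\V^{*}$, $\gamma \in \Gamma$. Homotheties are the maps $x \mapsto tx$ with $t > 0$.

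A nonempty convex set $L \subset C$ that is closed in $\V$ and satisfies $L + C \subset L$ is a \emph{$C$-convex body}, and it is a \emph{$\Gamma$-convex body} if it is also $\Gamma$-invariant. Its \emph{polar} is $L^{\circ} = \{\zeta \in C^{*}: \zeta \geq 1 \text{ on } L\}$. The \emph{covolumes} and the \emph{covolume product} of a $\Gamma$-convex body are
\[
\cov(L) = |(C\setminus L)/\Gamma|, \qquad \cov(L^{\circ}) = |(C^{*}\setminus L^{\circ})/\Gamma^{*}|, \qquad \cP(L) = \cov(L)\cov(L^{\circ}),
\]
the measure of a quotient being that of any Borel fundamental domain. A hyperbolic affine sphere centered at the origin is \emph{asymptotic to $\partial C$} if it meets every ray of $C$ and bounds a closed convex subset of $\V$ contained in $C$. These are the definitions of \cite{Fox}.

\begin{theoremA}[Fox]
Let $\Sigma_{0}$ be a hyperbolic affine sphere centered at the origin and asymptotic to $\partial C$. Then $\Sigma_{0}$ is $\Gamma$-invariant, so its centroaffine metric descends to a metric $h$ on $M$, and every $\Gamma$-convex body $L$ satisfies
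\[
\cP(L) \geq \frac{\vol(M, h)^{2}}{N^{2}}.
\]
Equality holds exactly when $\partial L$ is homothetic to $\Sigma_{0}$.
\end{theoremA}

Two proofs are given in \cite{Fox}. The first constructs a minimizer and identifies it by means of the variational lemma of Aleksandrov and the regularity theory of Caffarelli. The second computes the first and second variations of the polar covolume, deduces its convexity, and passes from smooth to general bodies by an equivariant smoothing built from series over $\Gamma$. Convexity of the covolume goes back, for Fuchsian groups, to Fillastre \cite{Fillastre}, whose reversed Minkowski inequality gives that case of Theorem A \cite[Remark 6.9]{Fox}. For divisible cones it is also proved by Ablondi \cite{Ablondi}, who uses the affine sphere as a unit sphere.

The proof given here needs none of these tools. For $x \in \Sigma_{0}$, let $G(x)$ be the linear function equal to $1$ on the tangent hyperplane at $x$. Let $r(x)x$ be the point of $\partial L$ on the ray through $x$, and let $s(x)$ be the minimum of $G(x)$ on $L$. Evaluating $G(x)$ at $r(x)x$ gives $s \leq r$. Hence, integrating with respect to the volume of $h$,
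\begin{align}\label{idea}
N^{2}\cP(L) = \int_{M}r^{N}\int_{M}s^{-N} \geq \int_{M}r^{N}\int_{M}r^{-N} \geq \vol(M, h)^{2},
\end{align}
and equality forces $r$ to be constant. The complete proof is in Sections \ref{prelim} and \ref{main}. It uses only calculus and elementary convexity, and it never differentiates $L$. For an ordinary convex body the support function is at least the radial function, so the two inequalities in \eqref{idea} point in opposite directions. This is why the classical inequality has no such proof.

The ingredients of \eqref{idea} are familiar in other settings. The inequality $s \leq r$ is the constraint of a Kantorovich dual problem with logarithmic cost, like that used by Oliker \cite{Oliker} for the Gauss curvature problem of Aleksandrov. The use of H\"older's inequality with an arbitrary positive weight underlies the extended affine surface area of Lutwak \cite{Lutwak}. Bounding the volume of the graph of a map by the volumes of its two projections is the calibration argument of Mealy \cite{Mealy}, Warren \cite{Warren}, and Kim, McCann, and Warren \cite{KMW}.

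In Theorem A the affine sphere is given. It exists by theorems of Cheng and Yau \cite{CY1, CY2}, and Fox shows that it can instead be obtained by minimizing $\cP$. A $C$-convex body is called \emph{regular} here if its boundary is smooth with definite second fundamental form.

\begin{theoremB}[Fox]
The covolume product has a minimizer among the $\Gamma$-convex bodies, and this minimizer is unique up to homothety. It is regular, and its boundary is a $\Gamma$-invariant hyperbolic affine sphere centered at the origin and asymptotic to $\partial C$.
\end{theoremB}

Section \ref{existence} proves Theorem B, also without the theorems of Cheng and Yau. The compactness argument and the final appeal to the regularity theory of Caffarelli are as in \cite{Fox}. The step between them, carried out there with the lemma of Aleksandrov and Monge--Amp\`ere measures, is replaced by a direct comparison. A cap is cut off the minimizer by a hyperboloid, and the observation behind \eqref{idea} shows that the minimizer solves the affine sphere equation in the viscosity sense.

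Finally, the lower bound in \eqref{idea} survives when $\Sigma_{0}$ is replaced by the boundary of any regular $\Gamma$-convex body.

\begin{theoremC}
Let $K$ be a regular $\Gamma$-convex body, with centroaffine metric $g_{K}$. Then $\vol(M, g_{K})^{2} \leq N^{2}\cP(L)$ for every $\Gamma$-convex body $L$. In particular, with $\Sigma_{0}$ and $h$ as in Theorem A,
\[
\vol(M, g_{K}) \leq \vol(M, h),
\]
and equality holds exactly when $\partial K$ is homothetic to $\Sigma_{0}$.
\end{theoremC}

The case $L = K$ of the first claim is \cite[Lemma 3.23]{Fox}. The second claim is proved in \cite{Fox} for $n \leq 2$ and is posed there as Question 7.7 for $n \geq 3$. Its version without a group, Question 8.6, is answered in Remark \ref{relative}.

\section{Preliminaries}\label{prelim}
This section recalls the conormal map and the affine sphere equation. The material is standard and can also be found in \cite[Sections 2 and 3]{Fox}. Proofs are included so that nothing from that paper is assumed.

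Let $L$ be a $C$-convex body and let $x \in C$. The set $\{t > 0: tx \in L\}$ contains all large $t$, because $L + C \subset L$. It is closed in $\mathbb{R}$, because $L$ is closed and $0 \notin L$. Being convex, it has the form $[1/\psi_{L}(x), \infty)$. This defines the \emph{cogauge} $\psi_{L}$, a positive function on $C$, homogeneous of degree $1$, with $L = \{\psi_{L} \geq 1\}$. The convexity of $L$ makes $\psi_{L}$ superadditive, hence concave and continuous, and $\partial L = \{\psi_{L} = 1\}$. Since each set $\{\psi_{L} \geq \delta\} = \delta L$ is closed in $\V$, $\psi_{L}$ tends to $0$ at $\partial C$. Every $\zeta \in C^{*}$ dominates a norm on $C$, so it attains a positive minimum on $L$. This minimum is a concave, hence continuous, function of $\zeta$.

For a positive $C^{2}$ function $\phi$ on an open cone, homogeneous of degree $1$, let
\[
B = \tfrac{1}{2}D^{2}(\phi^{2}) = d\phi\otimes d\phi + \phi D^{2}\phi, \qquad \mu(\phi) = |\det B|,
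\]
where determinants are taken with respect to $\Psi$. The function $\mu(\phi)$ is homogeneous of degree $0$. At a point $x$ there hold $d\phi(x) = \phi$ and $D^{2}\phi(x, \cdot) = 0$. So in a basis $x, e_{1}, \dots, e_{n}$ with $e_{i} \in \ker d\phi$, the form $B$ is block diagonal with blocks $\phi^{2}$ and $(\phi D^{2}\phi(e_{i}, e_{j}))$, and
\begin{align}\label{mu}
\mu(\phi) = \phi^{N+1}\,\frac{|\det(D^{2}\phi(e_{i}, e_{j}))|}{\Psi(x, e_{1}, \dots, e_{n})^{2}}.
\end{align}
Adding multiples of $x$ to the $e_{i}$ does not change the right-hand side, so \eqref{mu} holds for every basis $x, e_{1}, \dots, e_{n}$. Fix unimodular linear coordinates $(z, t) \in \mathbb{R}^{n}\times\mathbb{R}$ with $t \in C^{*}$. The slice $U = \{z: (z, 1) \in C\}$ is a bounded convex domain, and, with $p(z) = \phi(z, 1)$, \eqref{mu} becomes
\begin{align}\label{slice}
\mu(\phi) = p^{N+1}|\det D^{2}p|.
\end{align}

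Now let $K$ be a regular $C$-convex body, and let $\phi = \psi_{K}$ and $\mu = \mu(\phi)$. A nonzero linear function supporting $K$ is nonnegative, hence positive, on $C$. So the position vector is transverse to $\partial K$, and $\phi$ is smooth. The \emph{centroaffine metric} $g_{K}$ is the second fundamental form of $\partial K$ with respect to the position vector. It is the restriction of $-D^{2}\phi$ to $T\partial K$, and it is positive definite. In particular $B$ is nondegenerate. Let $\sigma$ be the measure $|\Psi(x, \cdot, \dots, \cdot)|$ on $\partial K$. Taking the $e_{i}$ tangent to $\partial K$ in \eqref{mu} gives
\begin{align}\label{density}
d\!\vol_{g_{K}} = \mu^{1/2}\,d\sigma.
\end{align}

\begin{lemma}\label{conormal}
The map $G = \phi\,d\phi$ is a diffeomorphism of $C$ onto $C^{*}$, homogeneous of degree $1$, whose Jacobian has absolute value $\mu$. For $x \in \partial K$, the linear function $G(x)$ has minimum $1$ on $K$, attained at $x$. If $K$ is $\Gamma$-invariant, then $G(\gamma x) = G(x)\circ\gamma^{-1}$ for $\gamma \in \Gamma$.
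\end{lemma}
\begin{proof}
The derivative of $G$ is $B$, so $G$ is a local diffeomorphism with the stated Jacobian. For $x \in \partial K$, concavity and homogeneity give $G(x) \geq \phi$ on $C$, with equality at $x$. This proves the second claim. It also shows that the open set $G(C)$ consists of functions positive on $C$, so lies in $C^{*}$. A given $\zeta \in C^{*}$ attains its minimum on $K$ at exactly one point, because $\partial K$ contains no segment. For $t > 0$ and $x \in \partial K$, the equation $\zeta = G(tx)$ says precisely that $x$ is this point and that $t$ is the minimum. Hence $G$ is a bijection onto $C^{*}$. The last claim follows by differentiating $\phi\circ\gamma = \phi$.
\end{proof}

The affine normal of a locally strongly convex hypersurface is the transversal field $\xi$ whose derivatives are tangent and whose second fundamental form is a Riemannian metric with volume density $|\Psi(\xi, \cdot, \dots, \cdot)|$ \cite[Chapter II]{NS}. The hypersurface is a \emph{hyperbolic affine sphere centered at the origin} if $\xi = \lambda x$ for a positive function $\lambda$.

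\begin{lemma}\label{sphere}
The hyperbolic affine spheres centered at the origin and asymptotic to $\partial C$ are the boundaries of the regular $C$-convex bodies with constant $\mu$. Each of them is $\Gamma$-invariant.
\end{lemma}
\begin{proof}
Suppose such a sphere $\Sigma$ bounds the closed convex set $K \subset C$. For $x \in \Sigma$, let $\nu_{x}$ be the linear function equal to $1$ on the tangent hyperplane at $x$. Since the affine normal $\lambda x$ points to the convex side, $\nu_{x} \geq 1$ on $K$. Thus $K$ is the intersection of the half-spaces $\{\nu_{x} \geq 1\}$. Each $\nu_{x}$ is positive on $C$, because $\Sigma$ meets every ray. Hence $K + C \subset K$, and $K$ is a regular $C$-convex body.

On the boundary of any regular body, which is connected, the derivatives of $\lambda x$ are tangent if and only if $\lambda$ is constant. The corresponding second fundamental form is $\lambda^{-1}g_{K}$, so by \eqref{density} the volume condition reads $\mu = \lambda^{N+1}$. This proves the first claim.

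Let $\mu(\phi)$ be constant and let $\gamma \in \Gamma$. Since $\gamma$ is unimodular, $\mu(\phi\circ\gamma)$ is the same constant. The restrictions $p$ and $\tilde{p}$ of $\phi$ and $\phi\circ\gamma$ to the slice $U$ tend to $0$ at $\partial U$. If $\tilde{p} - p$ were positive somewhere, it would have an interior maximum. There $\tilde{p} > p$ and $-D^{2}\tilde{p} \geq -D^{2}p > 0$, contradicting \eqref{slice}. So $\phi\circ\gamma \leq \phi$, and the same inequality for $\gamma^{-1}$ gives $\phi\circ\gamma = \phi$.
\end{proof}

\section{Radial and support functions and the proofs of Theorems A and C}\label{main}
This section expresses both covolumes as integrals over the boundary of a regular body and deduces Theorems A and C. Let $K$ be a regular $C$-convex body, with $G$, $\mu$, and $\sigma$ as in Section \ref{prelim}, and let $L$ be an arbitrary $C$-convex body. The \emph{radial function} and the \emph{support function} of $L$ relative to $K$ are the positive continuous functions
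\[
r(x) = \min\{t > 0: tx \in L\}, \qquad s(x) = \min_{y \in L}G(x)(y), \qquad x \in \partial K.
\]
Since $r(x)x \in L$ and $G(x)(x) = 1$,
\begin{align}\label{key}
s \leq r.
\end{align}
If $L = tK$, then $r = s = t$, by Lemma \ref{conormal}.

\begin{lemma}\label{radial}
Let $E \subset \partial K$ be a bounded Borel set, and let $R = \{tx: t > 0,\ x \in E\}$. Then
\begin{align}\label{chain}
\begin{aligned}
N^{2}\,|R\setminus L|\,|G(R)\setminus L^{\circ}| &= \int_{E}r^{N}d\sigma\int_{E}s^{-N}\mu\,d\sigma\\
&\geq \int_{E}r^{N}d\sigma\int_{E}r^{-N}\mu\,d\sigma \geq \vol(E, g_{K})^{2}.
\end{aligned}
\end{align}
\end{lemma}
\begin{proof}
In the coordinates $(t, x) \mapsto tx$, Lebesgue measure on $C$ is $t^{N-1}dt\,d\sigma$, and $tx \notin L$ exactly when $t < r(x)$. By Lemma \ref{conormal}, in the coordinates $(t, x) \mapsto tG(x)$, Lebesgue measure on $C^{*}$ is $\mu\,t^{N-1}dt\,d\sigma$, and $tG(x) \notin L^{\circ}$ exactly when $t < 1/s(x)$. Integrating in $t$ gives the equality. The first inequality is \eqref{key}. The second is the Cauchy--Schwarz inequality combined with \eqref{density}.
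\end{proof}

Suppose that $K$ and $L$ are $\Gamma$-invariant. Then $r$, $s$, and $\mu$ are functions on $\partial K/\Gamma \simeq M$. Take for $E$ a bounded Borel fundamental domain for $\Gamma$ in $\partial K$. Then $R$ is a fundamental domain for $\Gamma$ in $C$, and, because $G$ is an equivariant bijection, $G(R)$ is one for $\Gamma^{*}$ in $C^{*}$. So the two ends of \eqref{chain} give
\begin{align}\label{twobodies}
N^{2}\cP(L) \geq \vol(M, g_{K})^{2}.
\end{align}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{sphere}, $\Sigma_{0}$ bounds a regular $\Gamma$-convex body $L_{0}$ with constant $\mu$. The inequality of the theorem is \eqref{twobodies} with $K = L_{0}$. If equality holds, then it holds in the Cauchy--Schwarz step of \eqref{chain}. The continuous functions $r^{N}$ and $r^{-N}\mu$ are then proportional, so $r$ is constant and $L = rL_{0}$. Conversely, if $L = tL_{0}$, then $r = s = t$, and both inequalities in \eqref{chain} are equalities.
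\end{proof}

\begin{proof}[Proof of Theorem C]
The first claim is \eqref{twobodies}. Taking $L = L_{0}$ and using the equality $N^{2}\cP(L_{0}) = \vol(M, h)^{2}$ gives $\vol(M, g_{K}) \leq \vol(M, h)$. If equality holds, then $s = r$ on $\partial K$, by \eqref{chain} and continuity. This means that, for each $x \in \partial K$, the smooth function $y \mapsto G(x)(r(y)y)$ on $\partial K$ is least at $y = x$. Its differential at that point is $dr$, because $G(x)$ annihilates $T_{x}\partial K$ and $G(x)(x) = 1$. Hence $r$ is constant and $K$ is homothetic to $L_{0}$. The converse holds because homotheties preserve the centroaffine metric.
\end{proof}

\begin{remark}\label{relative}
Lemma \ref{radial} involves no group. Let $C$ be any properly convex open cone, let $L_{0}$ be a regular $C$-convex body with constant $\mu$, and let $K$ be a regular body that agrees with $L_{0}$ outside the cone over a compact subset of $\Omega$. Let $R$ be the cone over a connected, relatively compact, open neighborhood of that subset. The maps $G$ of $K$ and $L_{0}$ are bijections onto $C^{*}$ that agree outside $R$, so they have the same image $G(R)$. Applying Lemma \ref{radial} to the pairs $(K, L_{0})$ and $(L_{0}, L_{0})$ gives
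\[
\vol(R\cap\partial K, g_{K})^{2} \leq N^{2}\,|R\setminus L_{0}|\,|G(R)\setminus L_{0}^{\circ}| = \vol(R\cap\partial L_{0}, g_{L_{0}})^{2}.
\]
As in the proof of Theorem C, equality forces $r$ to be constant on $R\cap\partial K$, and then $K = L_{0}$. This answers \cite[Question 8.6]{Fox} affirmatively.
\end{remark}

\section{Existence of minimizers and the proof of Theorem B}\label{existence}
This section, on which Theorems A and C do not depend, constructs the affine sphere. The sum
\[
\cE(L) = \cov(L) + \cov(L^{\circ})
\]
has a minimizer (Lemma \ref{compact}), and the hyperboloids that can touch this minimizer are constrained (Lemma \ref{touch}). Two published results are used.

The first is that $\Gamma^{*}$ divides $C^{*}$ \cite[Section 1, Lemme 1]{Vey}, \cite[Lemme 2.8]{Benoist}. So everything proved for $(C, \Gamma)$ holds also for $(C^{*}, \Gamma^{*})$.

The second concerns viscosity solutions of $\det D^{2}u = f$. These are the convex functions $u$ such that every convex $C^{2}$ function $w$ touching $u$ from below at a point satisfies $\det D^{2}w \leq f$ there, and every one touching $u$ from above satisfies $\det D^{2}w \geq f$ there. Suppose that the domain is bounded and convex, that $f$ is Lipschitz and lies between positive constants, and that $u$ is continuous up to the boundary and constant on it. Then, by the theorems of Caffarelli \cite[Corollary 2]{Caf1}, \cite[Theorem 2]{Caf2}, $u$ is locally of class $C^{2,\alpha}$ in the interior. For $n = 1$ this follows by comparing $u$ with a second primitive of $f$.

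\begin{lemma}\label{compact}
Every positive, concave, $\Gamma$-invariant function $\psi$ on $C$ that is homogeneous of degree $1$ is the cogauge of a $\Gamma$-convex body. The polar of a $\Gamma$-convex body $L$ is a $\Gamma^{*}$-convex body, with cogauge $\zeta \mapsto \min_{L}\zeta$. The functional $\cE$ has a minimizer, and the polar of a minimizer is a minimizer for $(C^{*}, \Gamma^{*})$.
\end{lemma}
\begin{proof}
The function $v(x) = |C\cap(x - C)|$ is continuous on $\V$, positive exactly on $C$, $\Gamma$-invariant, and homogeneous of degree $N$. So $\psi^{N}/v$ is a continuous function on $M$, hence bounded, and $\psi$ tends to $0$ at $\partial C$. Therefore $\{\psi \geq 1\}$ is closed in $\V$, and by superadditivity it is stable under addition of $C$. This proves the first claim. Applied to the function $\zeta \mapsto \min_{L}\zeta$ on $C^{*}$, it gives the second.

Covolumes are finite and positive by cocompactness. They decrease when the body grows, and $\cov(tL) = t^{N}\cov(L)$, while $(tL)^{\circ} = t^{-1}L^{\circ}$. Thus $\min_{t > 0}\cE(tL) = 2\cP(L)^{1/2}$, and it suffices to minimize the scale invariant functional $\cP$. Take a minimizing sequence $L_{k}$ whose cogauges $\psi_{k}$ equal $1$ at a fixed point. For a compact $F \subset C$ there is $c > 0$ such that $y - cx \in C$ for all $x, y \in F$, and then $\psi_{k}(y) \geq c\psi_{k}(x)$ by superadditivity. So the concave functions $\psi_{k}$ lie locally between fixed positive constants, and a subsequence converges locally uniformly \cite[Theorem 10.9]{Rock}. By the first claim, the limit $\psi$ is the cogauge of a $\Gamma$-convex body $L$. By cocompactness, $\psi_{k}/\psi \to 1$ uniformly on $C$. Hence $t_{k}L \subset L_{k} \subset t_{k}^{-1}L$ with $t_{k} \to 1$, and $\cP(L_{k}) \to \cP(L)$.

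Finally, $L \subset L^{\circ\circ}$ gives $\cE(L^{\circ}) \leq \cE(L)$ for every invariant body in $C$ or in $C^{*}$. So the two minima of $\cE$ are equal, and polarity carries minimizers to minimizers.
\end{proof}

A quadratic form on $\V$ is written $q(x) = (Qx)(x)$, with $Q: \V \to \V^{*}$ symmetric. It is \emph{Lorentzian} if it has one positive and $n$ negative directions.

\begin{lemma}\label{touch}
Let $L$ minimize $\cE$, and let $\psi = \psi_{L}$. Let $q$ be a Lorentzian form with $q(x_{0}) = \psi(x_{0})^{2}$ at some $x_{0} \in C$.
\begin{enumerate}
\item If $q \geq \psi^{2}$ near $x_{0}$, then $|\det Q| \leq 1$.
\item If $q \leq \psi^{2}$ near $x_{0}$, then $|\det Q| \geq 1$.
\end{enumerate}
\end{lemma}
\begin{proof}
First (1) is proved. Suppose $|\det Q| > 1$. Let $W$ be the cone over a compact convex neighborhood in $\Omega$ of the ray of $x_{0}$, so small that $q \geq \psi^{2}$ on $W$ and that the translates $\gamma W$ are disjoint. Let $b$ be a positive semidefinite quadratic form with kernel $\mathbb{R}x_{0}$, and replace $q$ by $(1 - \epsilon)q + \delta b$, with $\delta > 0$ small and $\epsilon > 0$ much smaller. The new form is Lorentzian and positive on $W$, it still has $|\det Q| > 1$, and
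\[
q(x_{0}) < \psi(x_{0})^{2}, \qquad q > \psi^{2} \text{ on } C\cap\partial W.
\]
Let $\psi'$ be the invariant function equal to $\min(\psi, \sqrt{q})$ on $W$ and to $\psi$ outside $\Gamma W$. It is locally concave, hence concave, so it is the cogauge of a $\Gamma$-convex body $L' \subset L$. Up to a null set, the nonempty open set
\[
A = \{x \in W: q(x) < 1 < \psi(x)^{2}\}
\]
is a fundamental domain for $L\setminus L'$. Thus $\cov(L') - \cov(L) = |A|$.

Consider on $A$ the inversion $J(x) = Qx/q(x)$. Its derivative is $Q/q(x)$ composed with a reflection, so its Jacobian has absolute value $|\det Q|\,q(x)^{-N} > 1$. Let $x \in A$. Since $J(x)$ takes the value $1$ at the interior point $x$ of $L$, it does not lie in $L^{\circ}$. Near $y = x/\sqrt{q(x)}$ the boundary of $L'$ is the hyperboloid $\{q = 1\}$, so $Qy$ has minimum $1$ on $L'$, attained only at $y$. Hence $J(x)$ has minimum $q(x)^{-1/2} > 1$ on $L'$, attained only at $y$. In particular the open set $J(A)$ consists of functions nonnegative on $C$, so it lies in $C^{*}$, and therefore in $L'^{\circ}\setminus L^{\circ}$.

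The value and the location of this minimum determine $x$. So $J(x_{2}) = J(x_{1})\circ\gamma^{-1}$ implies $x_{2} = \gamma x_{1}$, which forces $\gamma = 1$. Thus $J$ is injective and the $\Gamma^{*}$-translates of $J(A)$ are disjoint. Consequently
\[
\cov(L^{\circ}) - \cov(L'^{\circ}) \geq |J(A)| > |A|.
\]
This gives $\cE(L') < \cE(L)$, a contradiction.

Next (2) is deduced by polarity. Scale $x_{0}$ so that $\psi(x_{0}) = 1$, and let $\psi^{*}$ be the cogauge of $L^{\circ}$. Since $\sqrt{q}$ touches $\psi$ from below at $x_{0}$, the only supergradient of $\psi$ at $x_{0}$ is $\zeta_{0} = Qx_{0}$. So $\zeta_{0} \geq \psi$ on $C$, with equality at $x_{0}$. Then $\zeta_{0} + C^{*} \subset L^{\circ}$, and $L^{\circ}$ is closed in $\V^{*}$, so $\zeta_{0} \in L^{\circ} \subset C^{*}$ and $\psi^{*}(\zeta_{0}) = 1$. For $x$ near $x_{0}$, evaluating $Qx$ at the point $x/\psi(x)$ of $L$ gives
\[
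\psi^{*}(Qx) \leq \frac{q(x)}{\psi(x)} \leq \sqrt{q(x)}.
\]
Hence the Lorentzian form $\zeta \mapsto \zeta(Q^{-1}\zeta)$ is at least $(\psi^{*})^{2}$ near $\zeta_{0}$, with equality at $\zeta_{0}$. Applying (1) to the minimizer $L^{\circ}$ gives $|\det Q|^{-1} \leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $L$ minimize $\cE$, let $\psi = \psi_{L}$, and let $u(z) = -\psi(z, 1)$ on the slice $U$. The function $u$ is convex and negative, and it tends to $0$ at $\partial U$. It is claimed that $u$ is a viscosity solution of
\begin{align}\label{MA}
\det D^{2}u = (-u)^{-N-1}.
\end{align}
Let the convex $C^{2}$ function $w$ touch $u$ at $z_{0}$, and suppose first that $D^{2}w(z_{0}) > 0$. Let $\phi(z, t) = -t\,w(z/t)$, and let $q$ be the second order Taylor polynomial of $\phi^{2}$ at $x_{0} = (z_{0}, 1)$. By homogeneity, $q$ is the quadratic form of $B = \frac{1}{2}D^{2}(\phi^{2})$ at $x_{0}$. It is therefore Lorentzian, and, by \eqref{slice},
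\[
|\det Q| = (-u(z_{0}))^{N+1}\det D^{2}w(z_{0}).
\]
Let $b(z, t) = \|z - tz_{0}\|^{2}$ and let $\delta > 0$ be small. If $w$ touches from below, then $q + \delta b \geq \phi^{2} \geq \psi^{2}$ near $x_{0}$. If $w$ touches from above, then $q - \delta b \leq \phi^{2} \leq \psi^{2}$ near $x_{0}$. Applying Lemma \ref{touch} and letting $\delta \to 0$ gives the two required inequalities. When $D^{2}w(z_{0})$ is degenerate, the inequality for touching from below is trivial, and that for touching from above follows by adding $\delta\|z - z_{0}\|^{2}$ to $w$. This proves the claim.

For small $\epsilon > 0$, the convex domain $\{u < -\epsilon\}$ has compact closure in $U$. On it the right-hand side of \eqref{MA} is Lipschitz and lies between positive constants. By the theorems of Caffarelli, $u$ is locally of class $C^{2,\alpha}$ in this domain, and so in all of $U$. By \eqref{MA}, $D^{2}u > 0$, and Schauder theory shows that $u$ is smooth. Thus $L$ is regular, and $\mu(\psi) = 1$ by \eqref{slice}. By Lemma \ref{sphere}, $\partial L$ is a hyperbolic affine sphere centered at the origin and asymptotic to $\partial C$. Theorem A with $\Sigma_{0} = \partial L$ now shows that the minimizers of $\cP$ are exactly the bodies $tL$, $t > 0$.
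\end{proof}

\end{document}
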